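# Conley-Morse curves: coupling the bars of combinatorial and continuous bifurcations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dey, Lipiński and Soriano-Trigueros proved that the Conley indices of a parameterized combinatorial multivector field decompose into bars. We show that the decomposition can be made compatible with all connecting homomorphisms at once. The bars then join into uniquely determined arcs and loops, and each loop carries a monodromy matrix. This solves their bar coupling problem. Conversely, over a prime field every collection of arcs and loops occurs, up to auxiliary steps and constant arcs. We settle their questions on linear orders and attractor-repeller cascades, and extend the construction to continuous families of flows and maps. For $T$ steps on a complex with $n$ simplices, we compute the coupled barcode in $O(Tn^\omega)$ operations.

## 1. Introduction

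A Morse decomposition divides the recurrent part of a dynamical system into finitely many isolated invariant sets, each described by its Conley index [6]. When a parameter varies, these sets continue, split and merge [11]. One would like to follow the individual generators of their indices through these events.

For combinatorial multivector fields [16], this was achieved by Dey, Lipiński and Soriano-Trigueros [8]. They reduce each step of the parameterization to a cascade of attractor-repeller splits (AR-splits) and assemble the Conley indices into a persistence module. Their main theorem [8, Theorem 7.4] decomposes this module into strings, which form the *Conley-Morse persistence barcode*. In [8, Section 9] they ask whether bars that are born or die together can be matched, whether the barcode depends on the auxiliary choices, whether it exists for flows and maps, and whether it can be computed faster.

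We strengthen their theorem by retaining the connecting homomorphisms, which their module omits. The resulting structure decomposes uniquely into *Conley-Morse curves* (Theorem 5.3). No cascades are needed, and cutting the curves at their turning points gives the barcode. This leads to answers to all four questions, and to a converse.

- The bars admit a canonical matching at all births and deaths simultaneously (Theorem 6.2). Previously, only the numbers of bars to be matched were known to agree [8, Theorem 7.8(c)].
- The barcode depends on the choices only through the order of the blocks that merge together. The invariance conjecture of [8] holds for block partitions and fails for general block decompositions. The barcode does depend on the cascade (Theorem 6.3).
- Every curve occurs, with any monodromy over the prime field (Theorem 6.5).
- Every continuous family of flows or maps on a compact polyhedron has curves, once it is covered by continuing Morse decompositions. No genericity is assumed (Theorem 7.2).
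- The barcode and its matching can be computed in $O(Tn^\omega)$ operations, and the curves with an extra logarithmic factor (Theorem 8.1). The bound in [8, Theorem 8.1] is $O(n^3m)$, where $m>T$ is the number of nodes of the transition diagram.

The closest subsequent work is by Dey, Haas and Lipiński [7]. For block partitions whose blocks split into at most two parts, they replace index pairs by blocks and compute the same barcode by matrix updates. We also work with blocks. For flows, continuation has been organized through lattices of attractors in [9], and basins of attraction are used to compute indices in [3].

Our linear algebra is classical. Proposition 4.2 is a form of the string and band classification of Gelfand and Ponomarev [12], Nazarova and Roiter [17], and Butler and Ringel [5]; we include a proof by the usual reduction method. The interpretation of strings and bands as curves comes from [1, 13, 18], and our formulation by flags is essentially that of Haiden, Katzarkov and Kontsevich [13]. Monodromy also appears in circle-valued persistence [4]. Our contribution is to find this structure in bifurcations and to derive the results listed above.

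Section 2 explains the idea, and Section 3 fixes notation. Sections 4 and 5 prove the decomposition theorem. Section 6 applies it to multivector fields, and Section 7 to flows and maps. Section 8 gives the algorithm, and Section 9 discusses the limits of the results.

## 2. Motivation and Main Ideas

### 2.1. The hysteresis example

Consider $\dot x=\lambda+x-x^3$ for $\lambda\in[-1,1]$. There are two branches of sinks and one branch of sources, so we expect three bars, of degrees $0,1,0$. In the bifurcation diagram these branches form a single S-shaped curve. It turns at the two saddle-node bifurcations, and the degree changes by one at each turn. An isola gives a closed curve instead.

We will recover such curves from homology alone, even when the Morse sets have large indices and there is no branch of equilibria to follow.

### 2.2. The three sides of an AR-split

A block $B$ with attracting part $B_a$ and repelling part $B_r$ has an exact triangle
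$$H(B_a)\xrightarrow{i_*}H(B)\xrightarrow{j_*}H(B_r)\xrightarrow{\partial_*}H(B_a).$$
Each of the three spaces has a distinguished subspace, namely the image of the incoming map. By exactness, the quotient by this subspace is isomorphic to the distinguished subspace of the next space. Thus a generator entering the triangle by one side must leave by another. If it passes between $B_r$ and $B_a$, it reverses its direction in the parameter, and the barcode records two bars ending together.

A block takes part in one such triangle on its left and another on its right. The task is to choose generators that suit all triangles at once.

## 3. Preliminaries

All coefficients lie in a field $k$.

### 3.1. Flags

A *flag* in a vector space $V$ is a finite increasing chain of subspaces from $0$ to $V$. Its *pieces* are the nonzero quotients of consecutive members. A direct sum decomposition of $V$ is *adapted* to the flag if every member is a sum of summands. Equivalently, each summand lies in a member and embeds in the corresponding piece, and the images decompose every piece.

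Any two flags $F,F'$ have a common adapted basis. For pieces $G=F_i/F_{i-1}$ and $K=F'_j/F'_{j-1}$, put
$$G\wedge K=(F_i\cap F'_j)/(F_{i-1}\cap F'_j+F_i\cap F'_{j-1}).$$
This is canonically the $j$th quotient of the flag induced by $F'$ on $G$, and also the $i$th quotient of the flag induced by $F$ on $K$.

### 3.2. Filtered complexes

Let $0=F_0\subset\dots\subset F_r$ be chain complexes. By Barannikov's normal form [2], this filtered complex is a direct sum of *elementary* ones. These are spanned either by a single cycle, or by two elements $y$ and $x=\partial y$.

Finite dimension is not needed for this. Put $Z_{ij}=F_j\cap\partial^{-1}F_i$. For $1\le i\le j$, take the elements $y$ from a basis of a complement of $Z_{i-1,j}+Z_{i,j-1}$ in $Z_{ij}$. Take the single cycles from a basis of a complement of $Z_{0,j-1}+(F_j\cap\operatorname{im}\partial)$ in $Z_{0j}$.

The *sides* of the filtered complex are the graded spaces
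$$V_0=H(F_r),\qquad V_i=H(F_i/F_{i-1})\quad(1\le i\le r).$$
For $0\le i<j\le r$, put $E_{ij}=E_{ji}=H(F_j/F_i)$. This space maps to $V_j$ by projection. It maps to $V_i$ by the connecting homomorphism if $i>0$, and by inclusion if $i=0$. For all $i\ne j$, let $\Phi_jV_i$ be the image of $E_{ij}$ in $V_i$.

**Lemma 3.1.** The subspaces $\Phi_jV_i$, in the cyclic order $j=i+1,\dots,r,0,\dots,i-1$, form a flag in $V_i$. Let $G_{ij}$ be the quotient of $\Phi_jV_i$ by its predecessor. The surjections of $E_{ij}$ onto $G_{ij}$ and $G_{ji}$ have the same kernel, and so define a natural isomorphism $\theta:G_{ij}\to G_{ji}$.

*Proof.* The constructions commute with direct sums, so consider an elementary complex. Let $x,y$ have filtration levels $a\le b$. For a single cycle of level $b$, put $a=0$. If $a=b$, all sides vanish. Otherwise only $V_a$ and $V_b$ are nonzero, and $E_{ab}$ maps isomorphically onto both. In the cyclic order, $\Phi_jV_a$ is zero before $j=b$ and equals $V_a$ from there on. The same holds with $a$ and $b$ exchanged. ∎

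For $r=2$ these are the subspaces and isomorphisms of Section 2.2. In particular, $\theta:G_{21}\to G_{12}$ is the map $h_*:\operatorname{coker}j_*\to\ker i_*$ of [8].

### 3.3. Multivector fields

We recall what we need from [16] and [8, Sections 4 and 5]. Let $X$ be a finite $T_0$ space. For a locally closed set $B$, let $C(B)$ be the complex spanned by the simplices of the order complex whose largest vertex lies in $B$, and let $H(B)$ be its homology. Then $C(B)=C(P)/C(E)$ and $H(B)=H(P,E)$ for every closed pair with $P\setminus E=B$. If $X$ is a simplicial complex, its own simplicial chains may be used instead.

A *multivector field* $\mathcal V$ is a partition of $X$ into locally closed sets, the multivectors. In a *solution*, each point is followed by a point of its closure or of its multivector. Finite solutions are *paths*, and $\operatorname{pf}(A,B)$ is the set reached from $A$ by paths in $B$. A bi-infinite solution is *essential* if neither tail stays in a single multivector with zero homology. The *invariant part* $\operatorname{Inv}B$ is the union of the essential solutions in $B$. The points visited infinitely often by a tail of an essential solution form an invariant set, called an *ultimate image*.

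An *isolating block* is a locally closed union of multivectors. If $B$ is one, then so is $\operatorname{Inv}B$, and $H(B)$ is its Conley index. In particular, $H(B)=0$ if $\operatorname{Inv}B=\emptyset$.

A *block decomposition* is a family of disjoint nonempty isolating blocks such that:

- every ultimate image lies in a block;
- a path with both ends in one block stays in that block;
- paths between distinct blocks generate a partial order, the *flow order*.

It is a *block partition* if it covers $X$.

A *zigzag filtration* is a sequence $(\mathcal B_\lambda,\mathcal V_\lambda)$, $0\le\lambda\le T$, of block decompositions and fields. At each step, the blocks and multivectors of one pair (the *fine* one) are contained in those of the other (the *coarse* one). The *fiber* of a coarse block is the set of fine blocks it contains. The filtration is *basic* if all fibers have at most two elements. An *AR-cascade* makes a step basic by merging blocks two at a time, using the fine field.

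The *transition diagram* of a basic filtration consists of closed pairs whose differences are isolating blocks. A fiber $\{B_a,B_r\}$ of $B$ contributes an AR-split
$$(N_1,N_0)\subset(N_2,N_0)\subset(N_2,N_1).$$
The three differences contain $B_a$, $B$, $B_r$, respectively, and have the same invariant parts as these blocks. For $B$ this holds with respect to both fields. The *filtration-consistent linear orders* of [8] decide which block plays the role of $B_a$. A smaller fiber contributes a single pair. The pairs assigned to one block are joined by a *connecting sequence*, a zigzag of inclusions of index pairs for its invariant part. Applying homology gives the Conley-Morse persistence module.

## 4. Flag Systems

### 4.1. Splittings

**Definition 4.1.** A *flag system* consists of finitely many finite-dimensional spaces, each with two *ends* and a flag at each end. Some of the pieces are matched in pairs $G\leftrightarrow G^*$, with mutually inverse isomorphisms $\theta$ between partners. The other pieces are *free*.

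A *splitting* is a decomposition of every space into nonzero subspaces, called *segments*. It must be adapted to both flags, and every $\theta$ must carry the induced decomposition of $G$ to that of $G^*$.

**Proposition 4.2.** Every flag system has a splitting.

*Proof.* We may assume that no piece is free. Otherwise, take two copies of the system, match each free piece with its copy, and restrict a splitting of the double. We use induction on the total dimension.

Choose a nonzero space $V$, with strictly increasing flags $F,F'$. Put $K=F_1$, let $j$ be least with $K\subset F'_j$, and put $G=F'_j/F'_{j-1}$. The natural map $\phi:K\to G$ is nonzero. Write $K_0=\ker\phi$ and $G_0=\operatorname{im}\phi$, and choose a complement $K_1$ of $K_0$ in $K$. Give $\bar V=V/K_1$ the image flags. This replaces $K$ by $K_0$ and $G$ by $G/G_0$, and leaves all other pieces unchanged.

*Lifting.* Suppose that $\bar V$ has a decomposition adapted to both flags, and that $K$ and $G$ have decompositions such that:

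1. the summands induced on $K_0$ by $\bar V$ are among the summands of $K$;
2. the summands of $G$ are the $\phi$-images of the other summands of $K$, together with lifts of the summands induced on $G/G_0$ by $\bar V$.

We construct an adapted decomposition of $V$ inducing the given ones on all pieces. Keep the summands of $K$. Let $\bar Y$ be a summand of $\bar V$ outside $K/K_1$, of level $l$ for $F'$.

- If $l<j$, take its unique lift to $F'_l$.
- If $l=j$, take the lift to $F'_j$ with the prescribed image in $G$. It exists because $K_1\to G_0$ is bijective.
- If $l>j$, take any lift.

Since $K_1\subset F_1$, these choices do not affect the images in the pieces of $F$. The resulting subspaces induce the required decompositions of all pieces of both flags, so they form an adapted decomposition.

*Case 1: $K^*\ne G$.* Replace $V$ by $\bar V$. Refine the piece $K^*$ by the subspace $\theta K_0$, and $G^*$ by $\theta G_0$. Omitting zero pieces, match
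$$K_0\leftrightarrow\theta K_0,\qquad G/G_0\leftrightarrow G^*/\theta G_0,\qquad K^*/\theta K_0\leftrightarrow\theta G_0,$$
the last pair by means of $\phi$. This smaller system has a splitting. Transport its decompositions of $K^*$ and $G^*$ to $K$ and $G$. The three matchings give conditions 1 and 2, and lifting gives a splitting of the original system.

*Case 2: $K^*=G$.* Identify $G$ with $K$ by $\theta$, so that $\phi$ is an endomorphism. Replace $V$ by $\bar V$. Refine $\ker\phi$ by the subspaces $Z_m=\ker\phi\cap\operatorname{im}\phi^m$, and $\operatorname{coker}\phi$ by the images $W_m$ of $\ker\phi^m$. Match the new pieces by
$$\phi^m:W_{m+1}/W_m\longrightarrow Z_m/Z_{m+1}.$$
These are isomorphisms, as one sees on the nilpotent Jordan blocks of size $m+1$.

Take a splitting of this smaller system, and let $\bar Y\subset W_{m+1}$ and $Y'\subset Z_m$ be matched summands. Represent a basis vector of $\bar Y$ by $x\in\ker\phi^{m+1}$. Then $\phi^mx=y'+\phi^{m+1}z$ with $y'\in Y'$. Replacing each such $x$ by $x-\phi z$ gives a lift $Y$ of $\bar Y$ with $\phi^mY=Y'$.

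The chains $Y,\phi Y,\dots,\phi^mY$ are independent because their last terms are. By dimension, they span the nilpotent Fitting summand of $K$. Adding the invertible Fitting summand gives a decomposition of $K=G$ satisfying conditions 1 and 2. Lifting finishes the proof. ∎

### 4.2. Itineraries

From now on, put $G^*=G$ and $\theta=\mathrm{id}$ for free pieces. Fix a splitting of a flag system $\mathcal F$. A *state* $s$ is a segment together with an end of its space. It determines a piece $G(s)$. The map $\theta$ carries $s$ to a state in $G(s)^*$. Let $\sigma s$ be the segment of that state, taken with the opposite end.

As a product of two involutions, $\sigma$ is a permutation. Hence the *itinerary* $G(s),G(\sigma s),\dots$ is periodic. It therefore also determines the itinerary of the same segment with the opposite end, which is $G(\sigma^{-1}s)^*,G(\sigma^{-2}s)^*,\dots$. Adding up segments with equal itineraries thus gives a *reduced* splitting, in which distinct states have distinct itineraries.

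Itineraries can be detected without a splitting. Let $\Psi$ assign a flag to each end. For each piece $G$ of $\mathcal F$, the flag of $\Psi$ at the end opposite to that of $G^*$ induces a flag on $G^*$. Pull it back to $G$ by $\theta$. This refines the flags of $\mathcal F$ to a family $\mathcal F*\Psi$. Its pieces are indexed by pairs, and
$$(G,K)\cong G^*\wedge K. \tag{4.1}$$
Let $\Psi^1$ be the flags of $\mathcal F$, and put $\Psi^{\ell+1}=\mathcal F*\Psi^\ell$.

**Lemma 4.3.** Every splitting is adapted to $\Psi^\ell$, which sorts the states lexicographically by the first $\ell$ terms of their itineraries.

Let $N$ be the total dimension, let $\ell\ge2N$, and let the splitting be reduced. Then each piece of $\Psi^\ell$ is the image $P(s)$ of a single state. The isomorphism $P(s)\to P(\sigma s)$ given by transport of segments does not depend on the splitting.

*Proof.* Suppose a splitting is adapted to $\Psi$. The members of the flag induced on $G^*$ are then sums of images of segments. Hence the splitting is adapted to $\mathcal F*\Psi$, and $s$ lies in the piece $(G(s),K)$, where $K$ is the piece of $\Psi$ containing $\sigma s$. The first claim follows by induction.

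Partition the states by the first $\ell$ terms of their itineraries. If the partition is unchanged from $\ell$ to $\ell+1$, it never changes again. There are at most $2N$ states, so it is stable for $\ell\ge2N$. The transport is then the composite
$$P(s)\cong G(s)^*\wedge P(\sigma s)\cong P(\sigma s)$$
of (4.1) and the canonical identification of Section 3.1. Neither map involves the splitting. ∎

## 5. Conley-Morse Curves

Let $\Gamma$ be a finite graph in which some ends of edges may be *free*, that is, attached to no vertex. At each vertex, number the incident ends $0,\dots,r$.

The main example comes from a zigzag filtration with linearly ordered fibers. Each block of each $\mathcal B_\lambda$ is an edge, with a left and a right end. At each step, a vertex joins a coarse block, numbered $0$, to the blocks of its fiber, numbered $1,\dots,r$. The outer ends at $\lambda=0$ and $\lambda=T$ are free.

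**Definition 5.1.** A *Conley-Morse system* on $\Gamma$ assigns a finite-dimensional graded space to each edge. To each vertex it assigns a filtered complex, together with isomorphisms of its sides with the spaces of the incident edges.

By Lemma 3.1, such a system gives a flag system with one space for each edge and degree. Free ends carry trivial flags.

**Definition 5.2.** A *graded walk* is a walk in $\Gamma$ with an integer degree on each traversed edge, subject to the following rule. If it enters a vertex by the end $j$, it leaves by an end $i\ne j$. When $i,j>0$, the passage is a *fold*, and the degree drops by one if $j>i$ and rises by one if $j<i$. Otherwise the degree is unchanged.

An *arc* is a graded walk between free ends. A *loop* is a closed graded walk that is not a proper power. Arcs and loops are called *curves*, and are taken up to reversal and rotation. Cutting a curve at its folds produces its *bars*.

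A curve with a multiplicity $m\ge1$ defines a flag system. Each traversal of an edge contributes a copy of $k^m$ in its degree. It is placed in $G_{ji}$ at an end $j$ if the curve passes there between $j$ and $i$. The maps $\theta$ are identities, except at one passage of a loop, where $\theta$ is a prescribed *monodromy* in $GL_m(k)$.

**Theorem 5.3 (Decomposition into curves).** The flag system of every Conley-Morse system is a direct sum of the flag systems of distinct curves. The curves and their multiplicities are unique. So is the conjugacy class of the monodromy of each oriented loop.

*Proof.* By Proposition 4.2 and Section 4.2, there is a reduced splitting. At each non-free end, a segment is mapped isomorphically to exactly one other segment. So the segments form paths between free ends and cycles. These are graded walks, because $\theta:G_{ji}\to G_{ij}$ has degree $-1$ for $j>i>0$ and degree $0$ for $i=0$. Since the splitting is reduced, the walks are distinct and no cycle is a proper power. Transporting a basis along each walk gives the decomposition.

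Conversely, any such decomposition is a reduced splitting. By Lemma 4.3, its itineraries are the labels of the pieces of $\Psi^{2N}$, and its multiplicities are their dimensions. Its monodromies are the composites of the maps $P(s)\to P(\sigma s)$ around the loops. All of these depend only on the flag system. ∎

Given $1\le a\le b\le r$, we can *subdivide* a vertex into two. One carries the filtered complex $F_b/F_{a-1}$, and the other carries $F_\bullet$ with $F_a,\dots,F_{b-1}$ omitted. They are joined by a new edge with space $H(F_b/F_{a-1})$.

**Proposition 5.4.** The curves of a system are obtained from those of a subdivision by contracting the new edge.

*Proof.* Consider the pieces on the old edges that are matched with pieces on the new edge. Refine each of them by the opposite flag of the new edge, as in (4.1). Match the resulting pieces through the spaces $G\wedge K$ of the new edge. As in the proof of Lemma 4.3, a splitting of the subdivision restricts to a splitting for these flags and matchings.

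It remains to see that they are the flags and matchings of the undivided vertex. Both constructions commute with direct sums, so take an elementary complex. If exactly one of its generators has level in $[a,b]$, that generator spans the space of the new edge. Both constructions then join the same two sides by the same map. Otherwise the new edge has zero space, and nothing changes. ∎

A vertex with $r=1$ merely identifies two spaces, so it can be inserted or erased freely.

## 6. Curves of a Zigzag Filtration of Block Decompositions

### 6.1. Construction

We first identify Conley indices coherently. A subset $D$ of an isolating block $B$ is *forward closed* if no path in $B$ leaves it. Equivalently, it is closed in $B$ and is a union of multivectors. Then $D$ and $B\setminus D$ are isolating blocks, and we have an inclusion $C(D)\to C(B)$ and a projection $C(B)\to C(B\setminus D)$.

Call a projection followed by an inclusion a *standard map*. An inclusion of closed pairs whose differences are isolating blocks $B,B'$ induces the standard map $C(B)\to C(B\cap B')\to C(B')$.

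**Lemma 6.1.** There are isomorphisms $\kappa_B:H(B)\to H(\operatorname{Inv}B)$, for all isolating blocks $B$, with the following properties.

(a) They commute with standard maps between blocks having the same invariant part.

(b) Let $\emptyset=L_0\subset\dots\subset L_r=B$ be forward closed. Under $\kappa$, the flags and the maps $\theta$ of $C(L_\bullet)$ depend only on the sets $\operatorname{Inv}L_i$.

(c) Let $\mathcal V$ refine $\mathcal V'$, and let $B$ belong to a block decomposition for $\mathcal V'$. Let $D\supset B$ be an isolating block for $\mathcal V'$ that has the same invariant part as $B$ for each of the two fields. Then $\kappa_D^{-1}\kappa_B$ is the same for both fields.

*Proof.* Put $S=\operatorname{Inv}B$ and $B^+=\operatorname{pf}(S,B)$. A path in $B$ from $S$ to $S$ extends to an essential solution in $B$, so it lies in $S$. Hence $B^+\setminus S$ is forward closed in $B^+$, and we have maps
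$$C(B)\leftarrow C(B^+)\rightarrow C(S).$$
They induce isomorphisms, because $B\setminus B^+$ and $B^+\setminus S$ have empty invariant parts. This defines $\kappa_B$.

(a) The intermediate block of the standard map also has invariant part $S$, so we can treat the two factors separately. For the inclusion of $D$, we have $D^+=B^+$. For the projection onto $O=B\setminus D$, we have $O^+=B^+\cap O$. In both cases the defining diagrams commute.

(b) Put $A_i=\operatorname{Inv}L_i$. This set is forward closed in $S$. Indeed, a step from $x\in A_i$ to $y\in S$ can be preceded by an essential tail in $A_i$ and followed by one in $S$, and the resulting solution lies in $L_i$. We obtain filtered maps
$$C(L_i)\leftarrow C(L_i\cap B^+)\rightarrow C(L_i\cap S)\leftarrow C(A_i).$$
On each subquotient these are standard maps between blocks with the same invariant part. For the first two maps this is clear, since all essential solutions in $B$ lie in $S$. For the last, $\operatorname{Inv}(L_j\setminus L_i)$ is contained in $A_j\setminus A_i$. Conversely, an essential solution in $A_j\setminus A_i$ cannot enter $L_i$, since its forward ultimate image would then lie in $A_i$. By (a) and naturality, $\kappa$ identifies the data of $L_\bullet$ with those of $A_\bullet$.

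(c) Put $D'=\operatorname{pf}_{\mathcal V'}(B,D)$. No path leaves $B$ and returns to it. Thus $C(B)\leftarrow C(D')\to C(D)$ are standard maps for both fields, and (a) applies to both. ∎

Now take any zigzag filtration. Choose an *admissible* order $B_1,\dots,B_r$ on each fiber, meaning that no path of the fine field runs from an earlier block to a later one. For the coarse block $B$, define in the fine field
$$L_i=\operatorname{pf}(B_1\cup\dots\cup B_i,\,B)\quad(i<r),\qquad L_r=B.$$
Admissibility gives $B_i\subset L_i\setminus L_{i-1}$. Moreover:

$(\ast)$ The set $\operatorname{Inv}(L_b\setminus L_{a-1})$ is the union of the essential solutions whose ultimate images lie in $B_a\cup\dots\cup B_b$.

Indeed, $L_b\setminus L_{a-1}$ meets no other fine block. Conversely, such a solution stays in the block $B$ and is reached from $L_b$. It cannot enter $L_{a-1}$, because it could not leave again.

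In particular, $L_i\setminus L_{i-1}$ and $B_i$ have the same invariant part. So $\kappa$ identifies the sides of $C(L_\bullet)$ with $H(B),H(B_1),\dots,H(B_r)$. If the fiber is empty, then $H(B)=0$, and we use the zero complex. This defines a Conley-Morse system, whose curves we call the *Conley-Morse curves* of the ordered filtration.

### 6.2. Coupling of bars

**Theorem 6.2.** Let $\mathbb M$ be the Conley-Morse persistence module of a zigzag filtration, for any choice of cascades, linear orders and index pairs. Order each fiber by listing the attracting part first at every split of its cascade.

(a) The barcode of $\mathbb M$, restricted to the original parameter values, consists of the bars of the Conley-Morse curves, with multiplicities.

(b) The module $\mathbb M$ is a direct sum of submodules, each a power of one string module, that is respected by all the maps $h_*$. That is, $h_*$ carries the part of $\operatorname{coker}j_*$ belonging to one submodule onto the part of $\ker i_*$ belonging to another. Every such decomposition gives the same multiset of matched pairs of bars, namely the pairs that meet at folds.

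(c) The submodules in (b) can all be taken to be single strings if and only if every monodromy is similar to a monomial matrix.

*Proof.* The order is admissible, since no path runs from an attracting part to its repelling part.

Use $\kappa$ to identify the space at each node of the transition diagram with the homology of its block. By Lemma 6.1(a), connecting sequences become identities. By (c), the identification at a coarse block may be made with the fine field. By (b), the exact triangle of each AR-split becomes that of our vertex with $r=2$. Thus $\mathbb M$, together with the maps $\partial_*$, is the system of the basic filtration.

An intermediate block of a cascade that comprises $B_a,\dots,B_b$ has the invariant part described in $(\ast)$. By Lemma 6.1(b), the system of the basic filtration therefore arises from that of the original one by subdivisions and insertions of vertices with $r=1$. Proposition 5.4 identifies their curves.

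Take a splitting of the basic system. Each of $i_*$ and $j_*$ is a projection onto a quotient by a flag member, followed by $\theta$ and by the inclusion of a flag member. It therefore sends each segment to zero or isomorphically onto a segment. So the segments along each bar form a power of a string module, and $h_*=\theta$ matches these submodules at the folds.

Conversely, a decomposition as in (b) is adapted to $\ker i_*$, $\operatorname{im}i_*$ and $\operatorname{im}j_*$, and so is a splitting. Now (a) and (b) follow from Theorem 5.3.

Finally, (c) asks for a splitting into lines. Such lines are permuted by each monodromy. Conversely, lines permuted by the monodromy can be transported around the loop, and any basis can be transported along an arc. ∎

### 6.3. Dependence on the choices

In [8, Section 9] it is conjectured that the module does not depend on the filtration-consistent linear orders when all blocks are connected. The dependence on cascades is left open there.

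**Theorem 6.3.**

(a) The curves, the barcode and the matching depend on the choices only through the orders of the fibers.

(b) The order of a fiber is irrelevant if no two of its blocks that are incomparable in the flow order have nonzero homology in a common degree.

(c) The conjecture holds for basic filtrations of block partitions. The modules are isomorphic once their connecting sequences are contracted.

(d) The conjecture fails for general block decompositions. The barcode also depends on the cascades, even for finest block partitions with all blocks connected. In both cases, the parameter intervals of the bars can change.

*Proof.* Part (a) follows from Theorem 6.2.

For (b), any two admissible orders are related by exchanges of adjacent incomparable blocks. Subdivide so that the two exchanged blocks form a vertex with $r=2$. The other vertex is the same for both orders. There is no path between the invariant parts $M,M'$ of the two blocks. By Lemma 6.1(b), their vertex is given by $C(M)\oplus C(M')$, filtered by one summand or the other. In each degree at most one summand has homology, so both filtrations give the same identifications.

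For (c), the attracting part of a split $B=B_a\sqcup B_r$ must be closed in $B$. Since $B$ is connected, the two parts cannot both be closed, so their roles are forced. The proof of Theorem 6.2 shows that these roles determine the module.

Part (d) is shown by the following example. ∎

**Example 6.4.** Let $X$ be the tree with center $c$ and edges $e_1,e_2,e_3$, oriented towards $c$ from the leaves $v_1,v_2,v_3$. The table lists the multivectors that are not singletons.

| $\mathcal V_0$ | $\mathcal V_1$ | $\mathcal V_2$ | $\mathcal V_3$ | $\mathcal V_4$ |
|---|---|---|---|---|
| $\{v_1,e_1\},\{c,e_3\}$ | $\{c,e_3\}$ | $B=\{c,e_1,e_2,e_3\}$ | $\{c,e_2\}$ | $\{v_1,e_1\},\{c,e_2\}$ |

Each field is its own finest block partition. The space $H_1(B)$ is the plane $\{\sum x_ie_i:\sum x_i=0\}$.

On the left of $B$, a cascade may first merge $\{c,e_3\}$ with $e_i$, for $i\in\{1,2\}$. On the right, it may first merge $\{c,e_2\}$ with $e_j$, for $j\in\{1,3\}$. All these blocks are connected. The two flags in $H_1(B)$ are given by the lines $\langle e_i-e_3\rangle$ and $\langle e_j-e_2\rangle$.

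For $(i,j)=(2,3)$ the lines coincide. So $e_2$ continues to $e_3$, and $e_1$ to $e_1$. The bars of degree one cover $[0,4]$ and $[1,3]$. The shorter bar forms a loop with the bar of $v_1$.

For $(i,j)=(1,1)$ the lines differ. So $e_2$ continues to $e_1$, and $e_1$ to $e_3$. The bars of degree one cover $[0,3]$ and $[1,4]$. They form an S-shaped arc with the bar of $v_1$.

Now omit the blocks $\{c,e_3\}$ and $\{c,e_2\}$, which have empty invariant parts. This leaves a basic filtration of block decompositions with connected blocks. The two edges in each fiber of $B$ are incomparable, so both orders are filtration-consistent. They produce the same lines as before, and hence the same two barcodes. ◊

### 6.4. Realization

Theorem 5.3 places no restriction on the curves beyond Definition 5.2. We show that none is possible.

**Theorem 6.5.** Let $k$ be a prime field. Let $\Gamma$ be the graph of a zigzag of $T$ maps between finite sets, with ordered fibers. Prescribe finitely many curves in $\Gamma$ with nonnegative degrees, with multiplicities and monodromies.

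Then there is a parameterized multivector field with $4T$ steps on a finite simplicial complex whose finest block partitions, suitably ordered, have exactly these curves and some constant arcs. Here we disregard blocks with zero homology and the added parameter values.

*Proof.* We first build a CW complex with base point $*$. For a curve of multiplicity $m$, each symbol below denotes a family of $m$ cells.

For each bar $\beta$ of degree $d$, attach $d$-cells $s_\beta$ trivially to $*$. For each fold joining a bar $\beta$ of degree $d+1$ to a bar $\beta'$ of degree $d$, attach $(d+1)$-cells $y,u$ and $(d+2)$-cells $w$ such that, modulo $*$,
$$\partial y=\partial u=s_{\beta'},\qquad \partial w=q\,(y-u)-s_\beta M.$$
Here $y$ and $u$ are hemispheres with equator $s_{\beta'}\cup\{*\}$. The integer $q$ and the integer matrix $M$ are invertible over $k$. The cells $w$ exist because every homology class of degree $d+1$ in a wedge of $(d+1)$-spheres is spherical. At one fold of each loop we choose $M/q$ as explained below. At all other folds we take $q=1$ and $M=I$.

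To obtain a simplicial complex, attach each cell as a simplicial mapping cone, as in the proof of [14, Theorem 2C.5]. A "cell" now means the set of simplices so added. The homology of pairs of subcomplexes made of cells, with its exact sequences, is still given by the cellular chains.

At the parameter value $\lambda$, call a fold *spent* if it is a death before $\lambda$ or a birth after $\lambda$. A bar absent at $\lambda$ has exactly one spent fold, and a bar present at $\lambda$ has none. Partition the complex into the following sets, in this order, omitting empty ones:

- the base point;
- for each spent fold, $\{s_{\beta'},y\}$, $\{u\}$ and $\{s_\beta,w\}$;
- for each edge of $\Gamma$ at $\lambda$, a *live block* consisting of the cells $s_\beta$ of the bars through that edge;
- for each other fold, $\{u\}$ and $\{y,w\}$.

Every initial union in this list is closed. A partition with this property is a multivector field and is its own finest block partition.

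Replace a coarsening step of $\Gamma$ by four steps, performed for all its folds simultaneously:

1. merge $\{y,w\}$ into the live block containing $s_\beta$;
2. split off $\{s_\beta,w\}$, leaving $y$ in the live block;
3. merge the live blocks as prescribed by $\Gamma$;
4. split off $\{s_{\beta'},y\}$.

Initial unions remain closed if we list the blocks as follows. Live blocks are listed in the order of their fibers. After step 1, put each affected $\{u\}$ directly after the block of its $s_{\beta'}$. After step 2, put the affected sets $\{u\}$, and then $\{s_\beta,w\}$, directly after all live blocks. Step 4 yields the partition for $\lambda+1$. Refinement steps are treated symmetrically.

Use the orders of $\Gamma$ in step 3, and any admissible orders elsewhere. At every vertex, the filtered cellular complex is a direct sum over the individual bars, folds and unchanged blocks. Hence the subspaces belonging to the bars form a splitting. Steps 1 and 2 identify $y$ with $s_\beta M/q$, and step 3 folds $y$ onto $s_{\beta'}$. The transport across the fold is therefore $M/q$. This is an arbitrary element of $GL_m(k)$, so it can be chosen to give the prescribed monodromy. The blocks $\{*\}$ and $\{u\}$ give the constant arcs. ∎

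Over a general field, all our combinatorial complexes are defined over the prime field, so no other monodromies occur.

**Example 6.6.** Over $\mathbb F_2$, realize a loop with monodromy $\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$. This matrix has order three, while monomial matrices in $GL_2(\mathbb F_2)$ have order at most two. By Theorem 6.2, the bars are canonically matched, but no decomposition into single strings is respected by all the maps $h_*$. So the powers in Theorem 6.2(b) are necessary. ◊

## 7. Flows and Maps

Let $X$ be a compact polyhedron. Let $\varphi^t_\lambda$, $\lambda\in[0,1]$, be a continuous family of semiflows ($t\ge0$) or of iterated maps ($t\in\mathbb N$).

An open set $U$ is *trapping* over a closed interval or point $J$ if, for some integer $\tau\ge1$,
$$\varphi_\lambda^t(\operatorname{cl}U)\subset U\qquad\text{for all }t\ge\tau,\ \lambda\in J.$$
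It suffices to check this for $\tau\le t\le2\tau$, so the condition survives small perturbations. Finite unions and intersections of trapping sets are trapping.

The *basin* $W_J(U)$ consists of the points $(x,\lambda)\in X\times J$ whose forward orbit meets $U$, or equivalently, eventually stays in $U$. It is open, and $W_J$ preserves finite unions and intersections. Let $C_J(U)$ be the direct limit of the singular complex of $W_J(U)$ under iteration of $f(x,\lambda)=(\varphi^1_\lambda x,\lambda)$. It is a subcomplex of $C_J(X)$.

**Lemma 7.1.** Let $U,U'$ be trapping over $J$.

(a) The homology of $C_J(U)$ is finite-dimensional. For each closed interval or point $J'\subset J$, the map $C_{J'}(U)\to C_J(U)$ induces an isomorphism in homology.

(b) The map $C_J(U)/C_J(U\cap U')\to C_J(U\cup U')/C_J(U')$ induces an isomorphism in homology.

*Proof.* Every compact subset of the basin is carried into $U\times J$ by all high powers of $f$. Hence $C_J(U)$ is also the direct limit of the singular complex of $U\times J$ under $f^\tau$. The inclusion $U\times J'\subset U\times J$ is a homotopy equivalence commuting with $f^\tau$. Moreover, $\varphi^\tau_\lambda:U\to U$ factors through a compact subpolyhedron of $U$, so it has finite rank in homology. This proves (a). Part (b) follows from excision for open sets and exactness of direct limits. ∎

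For $U'\subset U$, choose compact forward invariant neighborhoods $N'\subset N$ of the two attractors inside their basins. The same argument identifies $H(C_\lambda(U)/C_\lambda(U'))$ with the direct limit of $H(N,N')$ under $\varphi_\lambda^1$. This is the homological Conley index of the Morse set between the two attractors. For semiflows it is simply $H(N,N')$.

An *atlas* is a subdivision of $[0,1]$ into finitely many closed intervals $J$, with a chain $\emptyset=U_0\subset\dots\subset U_r=X$ of trapping sets over each. Such a chain describes a linearly ordered Morse decomposition that continues over $J$.

**Theorem 7.2.**

(a) Choose any Morse decomposition, with an admissible linear order, for each $\lambda$. Then continuations of finitely many of them form an atlas.

(b) Every atlas defines a Conley-Morse system, and hence curves, a barcode and a matching of bars. These depend on the trapping sets only through their attractors.

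(c) They are constant along every deformation of the family during which the sets remain trapping. In particular, they are constant on an initial interval of every deformation.

*Proof.* (a) An ordered Morse decomposition is given by a chain of attractors [6]. Choose nested trapping neighborhoods for them. These remain trapping for nearby parameters, and compactness of $[0,1]$ gives an atlas.

(b) For each interval $J$ and each $p$, take a coarse edge with space $H(C_J(U_p)/C_J(U_{p-1}))$. Suppose two intervals, with chains $U_\bullet$ and $U'_\bullet$, meet at $\lambda$. For each pair $(p,q)$, take a fine edge carrying the homology of
$$C_\lambda(U_p\cap U'_q)\,\big/\,C_\lambda\big((U_{p-1}\cap U'_q)\cup(U_p\cap U'_{q-1})\big).$$
This is the index of the intersection of the two Morse sets. Join the coarse edge $p$ to the edges $(p,q)$ by the filtered complex
$$F_q=C_\lambda\big(U_{p-1}\cup(U_p\cap U'_q)\big)\,\big/\,C_\lambda(U_{p-1}).$$
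Lemma 7.1(a) identifies side $0$ with the space of the coarse edge, and Lemma 7.1(b) identifies side $q$ with that of $(p,q)$. Join the coarse edges of the other interval symmetrically. Theorem 5.3 now applies. The construction uses only basins, and these are determined by the attractors.

(c) The proof of Lemma 7.1 works equally well over $J\times[0,1]$, where the second factor parameterizes the deformation. A uniform $\tau$ exists by compactness. The inclusion of each slice gives an isomorphism from its flag system to that of the whole deformation. ∎

## 8. Algorithm

Let $\omega>2$ be such that $h\times h$ matrices over $k$ can be multiplied in $O(h^\omega)$ operations. Within the same bound, any $h\times h$ matrix can be factored as $U\Pi U'$, where $U,U'$ are invertible and upper triangular and $\Pi$ is a partial permutation matrix [10, Section 6]. We call this a *Bruhat factorization*. Applied to the change of basis between two flags, it gives a common adapted basis.

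**Theorem 8.1.** Consider a zigzag filtration with $T$ steps and admissibly ordered fibers, on a simplicial complex with $n$ simplices. Its barcode and the matching of bars can be computed in $O(Tn^\omega)$ operations. Its curves and monodromy matrices can be computed in $O(Tn^\omega\log(2Tn))$ operations.

*Proof.* **The system.** For one step, graph searches find all the sets $L_i$ in $O(n^2)$ time. Order the simplices of each coarse block by filtration level, and factor each boundary matrix as $\partial=U\Pi U'$. The nonzero columns of $\partial U'^{-1}=U\Pi$ have distinct lowest entries. This is the reduced matrix of ordinary persistence, so it gives the decomposition into elementary complexes.

By the proof of Lemma 3.1, their generators give adapted bases of all sides, matched by $\theta$. We express these in fixed homology bases of the blocks, using the two standard maps in the proof of Lemma 6.1(c). This takes a bounded number of matrix operations per side. The fine sides are supported on disjoint sets of simplices, and so are the coarse sides. Hence the step costs $O(n^\omega)$.

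**Refinement.** Store each flag by an adapted basis. Computing $\mathcal F*\Psi$ takes a bounded number of Bruhat factorizations and block diagonal changes of basis per edge. The dimensions at one parameter value add up to at most $n$. So the cost is $O(n^\omega)$ per parameter value.

**Bars.** Sweep from left to right. At the left end of each edge, leave the pieces belonging to folds unchanged. Refine every other non-free piece by the flag already computed on the preceding edge. As in Lemma 4.3, the resulting flag sorts the segments by their route to the left, up to the first fold or free end.

At a fold piece $G$ on a right end, these flags induce flags on $G$ and $G^*$, whose pieces are labeled by bars. Identify $G$ with $G^*$ by $\theta$ and find a common adapted basis. Its vectors list the matched pairs of bars dying there. The flags at $\lambda=T$ list the remaining bars. A sweep in the opposite direction gives the matching at births. The total cost is $O(Tn^\omega)$.

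**Curves.** We apply to flags the prefix doubling technique for strings of Karp, Miller and Rosenberg [15]. Define the *square* of a flag system $\mathcal F$ to have the flags $\mathcal F*\Psi^1$, with pieces matched by
$$(G,K)\cong G^*\wedge K\cong(K^*,G^*).$$
A splitting of $\mathcal F$ is a splitting of its square, with $\sigma$ replaced by $\sigma^2$. By Lemma 4.3, squaring $j$ times therefore produces the flags $\Psi^{2^j}$. Each squaring costs $O(Tn^\omega)$. Since $N\le(T+1)n$, the flags are stable after $O(\log(2Tn))$ squarings.

One more refinement by the original system gives the permutation of the stable pieces and the maps $P(s)\to P(\sigma s)$. An orbit meeting a free end traverses an arc back and forth. The other orbits are the loops, each appearing in both orientations. Multiplying the maps along these orbits gives the monodromies in $O(Tn^\omega)$ further operations. ∎

## 9. Discussion

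Theorems 5.3 and 6.5 describe exactly how the generators of Conley indices can pass through a sequence of combinatorial bifurcations with ordered fibers. Several limits remain.

- **Orders.** Example 6.4 shows that the orders of the fibers cannot be dropped in general. They can decide between an isola and an S-shaped branch.
- **Refinement of atlases.** For flows and maps, the curves belong to an atlas. We do not claim that they converge as the atlas is refined.
- **Discrete time.** The index of a map carries an automorphism, which our decomposition does not retain.
- **Small updates.** Our algorithm allows arbitrary steps. When consecutive fields differ in only a few cells, updating matrices as in [7] may be faster. It would be useful to maintain the curves in that way.

## References

1. I. Assem, T. Brüstle, G. Charbonneau-Jodoin, P.-G. Plamondon, *Gentle algebras arising from surface triangulations*, Algebra Number Theory 4 (2010), 201–229.
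2. S. A. Barannikov, *The framed Morse complex and its invariants*, Adv. Soviet Math. 21 (1994), 93–115.
3. H. Barge, J. J. Sánchez-Gabites, *Generalized Hopf bifurcations: a homological analysis and obstructions to their existence*, arXiv:2611.08002.
4. D. Burghelea, T. K. Dey, *Topological persistence for circle-valued maps*, Discrete Comput. Geom. 50 (2013), 69–98.
5. M. C. R. Butler, C. M. Ringel, *Auslander-Reiten sequences with few middle terms and applications to string algebras*, Comm. Algebra 15 (1987), 145–179.
6. C. Conley, *Isolated Invariant Sets and the Morse Index*, CBMS 38, Amer. Math. Soc., 1978.
7. T. K. Dey, A. Haas, M. Lipiński, *Computing Conley-Morse persistence barcode efficiently by updating matrix decompositions*, arXiv:2608.06507.
8. T. K. Dey, M. Lipiński, M. Soriano-Trigueros, *Conley-Morse persistence barcode: a homological signature of combinatorial bifurcations*, Found. Comput. Math. (2026), arXiv:2504.17105.
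9. A. K. Dowling, W. D. Kalies, R. C. A. M. Vandervorst, *Continuation sheaves in dynamics: sheaf cohomology and bifurcation*, J. Differential Equations 367 (2023), 124–198.
10. J.-G. Dumas, C. Pernet, Z. Sultan, *Fast computation of the rank profile matrix and the generalized Bruhat decomposition*, J. Symbolic Comput. 83 (2017), 187–210.
11. R. D. Franzosa, *The continuation theory for Morse decompositions and connection matrices*, Trans. Amer. Math. Soc. 310 (1988), 781–803.
12. I. M. Gelfand, V. A. Ponomarev, *Indecomposable representations of the Lorentz group*, Russian Math. Surveys 23 (1968), no. 2, 1–58.
13. F. Haiden, L. Katzarkov, M. Kontsevich, *Flat surfaces and stability structures*, Publ. Math. IHÉS 126 (2017), 247–318.
14. A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.
15. R. M. Karp, R. E. Miller, A. L. Rosenberg, *Rapid identification of repeated patterns in strings, trees and arrays*, Proc. 4th ACM STOC (1972), 125–136.
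16. M. Lipiński, J. Kubica, M. Mrozek, T. Wanner, *Conley-Morse-Forman theory for generalized combinatorial multivector fields on finite topological spaces*, J. Appl. Comput. Topol. 7 (2023), 139–184.
17. L. A. Nazarova, A. V. Roiter, *A problem of I. M. Gel'fand*, Funct. Anal. Appl. 7 (1973).
18. S. Opper, P.-G. Plamondon, S. Schroll, *A geometric model for the derived category of gentle algebras*, arXiv:1801.09659.
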